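# TRILINEAR PDE's OF ORDERS SIX TO TWELVE: CLASSIFICATION AND INTEGRABILITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all nondegenerate one-component trilinear equations of order 6 to 12 that pass the Painlevé test. The number of independent variables is arbitrary, and no ansatz is made for the leading part or for the lower-order terms. Exactly six families exist. For the eighth- and tenth-order equations proposed by Hietarinta, Grammaticos and Ramani we prove integrability for all values of their parameters. We give Lax pairs, show that the Hirota function of every local holomorphic solution is entire in $x$, and construct solutions with any number of solitons.

## 1. Introduction

Hirota's bilinear operators [1] are characterized by gauge invariance. Grammaticos, Ramani and Hietarinta [2] used this principle to define trilinear operators, and listed the one-dimensional leading parts of order at most 12 that pass the Painlevé test. In [3] they searched for PDE's with these leading parts and found new candidates for integrability at orders 8 and 10. That search covered only leading parts that are monomials in two derivatives, and it did not exhaust the terms of opposite parity. The evidence for the two candidates was the test itself, and their multisoliton solutions were left open.

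Several later results bear on these equations. The weight-homogeneous case of the tenth-order equation reappears in the work of Mikhailov, Novikov and Wang [4], with a bi-Hamiltonian structure. The same authors [5] give Lax pairs for homogeneous systems of type $D_4^{(3)}$ with the same dispersion law. We therefore claim no priority for the integrability of that special case. The negative Sawada–Kotera flow, which enters at order 8, is studied in [6]. Domrin [7] proved meromorphic continuation for a large class of soliton equations, and we shall use his method.

Our main result is Theorem 1, the complete classification. We take the one-dimensional list from [2] and drop the restrictions on the leading part, the parity and the number of variables. In the spirit of Painlevé's $\alpha$-method, we linearize the resonance conditions with respect to the *equation*. Three lowering operators then reduce the problem to a short list of explicit checks. Section 5 proves the integrability statements.

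## 2. Trilinear operators and their nonlinear forms

We consider equations $P\,F\cdot F\cdot F=0$ in $d$ variables with constant complex coefficients. The symbol $P(\kappa_1,\kappa_2,\kappa_3)$, $\kappa_i\in\mathbb C^d$, is a symmetric polynomial invariant under a common translation of the $\kappa_i$. Its total degree $N$ is the *order*. We identify $P$ with its nonlinear form
$$P[g]=\tfrac13F^{-3}P\,F\cdot F\cdot F,\qquad F=e^g .$$
We call $P$ *nondegenerate* if $p(\kappa)=P(\kappa,0,0)$ has degree $N$. The degenerate cases 6c and 8c were also set aside in [3].

In one variable write $\kappa_i=k_i$, $T=k_1+jk_2+j^2k_3$ and $T^*=k_1+j^2k_2+jk_3$, with $j=e^{2\pi i/3}$. The symbols are the polynomials in $s=TT^*$ and $\tau=(T^3+T^{*3})/2$. With $h=(T^6+T^{*6})/2$, put
$$Q_2=s,\quad Q_3=\tau,\quad Q_4=s^2,\quad Q_5=s\tau,\quad Q_7=s^2\tau,$$
$$Q_{6a}=\tfrac{7h+20s^3}{27},\quad Q_{6b}=\tfrac{10s^3-h}{9},\quad Q_{8a}=\tfrac{4sh+5s^4}{9},\quad Q_{8b}=\tfrac{2sh+7s^4}{9},\quad Q_{10}=\tfrac{5s^2h+4s^5}{9}.$$
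Let $v=6g_{xx}$ and $v_i=\partial_x^iv$. Then
$$\begin{aligned}
6Q_2&=v,\qquad 6Q_4=v_2+v^2,\\
6Q_{6a}&=v_4+\tfrac{10}3vv_2+\tfrac53v_1^2+\tfrac{10}9v^3,\qquad 6Q_{6b}=v_4+5vv_2+\tfrac53v^3,\\
6Q_{8a}&=v_6+6vv_4+10v_1v_3+5v_2^2+10v^2v_2+10vv_1^2+\tfrac53v^4,\\
6Q_{8b}&=v_6+7vv_4+7v_1v_3+7v_2^2+14v^2v_2+7vv_1^2+\tfrac73v^4,\\
6Q_{10}&=v_8+10vv_6+20v_1v_5+30v_2v_4+25v_3^2+30v^2v_4+100vv_1v_3\\
&\quad+50vv_2^2+50v_1^2v_2+\tfrac{100}3v^3v_2+50v^2v_1^2+\tfrac{10}3v^5 .
\end{aligned}\tag{2.1}$$
The forms $Q_3,Q_5,Q_7$ are the $x$-derivatives of $Q_2,Q_4,Q_{6b}$. Writing $S^\bullet=\partial S/\partial g_{xx}$, we have
$$Q_{10}^\bullet=60Q_{8a},\quad Q_{8a}^\bullet=36Q_{6a},\quad Q_{8b}^\bullet=\tfrac{14}3(h+8s^3),\quad Q_{6a}^\bullet=20Q_4,\quad Q_{6b}^\bullet=30Q_4 .\tag{2.2}$$

In two variables write $\kappa_i=(k_i,\omega_i)$. The *degree* of a term will mean its number of $y$-derivatives. For a one-dimensional $S$ of order $M$, we obtain $S^{(m)}$ by replacing $\partial_x$ with $\partial_x+\theta\partial_y$ and differentiating $m$ times at $\theta=0$. We also use
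$$w=\omega_1(k_2-k_3)+\omega_2(k_3-k_1)+\omega_3(k_1-k_2),\qquad w^2[g]=2(g_{xx}g_{yy}-g_{xy}^2).$$

Three operators lower the degree:
$$E=\sum k_i\partial_{\omega_i},\qquad X=\sum\partial_{k_i}\partial_{\omega_i},\qquad Y=\tfrac12\sum\partial_{\omega_i}^2 .$$
The first generates $\partial_y\to\partial_y+\eta\partial_x$. On nonlinear forms the other two are $\partial/\partial g_{xy}$ and $\partial/\partial g_{yy}$. Hence
$$ES^{(m)}=m(M-m+1)S^{(m-1)},\quad XS^{(1)}=YS^{(2)}=2S^\bullet,\quad XS^{(2)}=4(S^\bullet)^{(1)}.\tag{2.3}$$
The kernel of $E$ in degree $m$ consists of the symbols $w^m\rho(k)$. Direct differentiation gives
$$X(w^m\rho)=mw^{m-1}\varrho\rho-m(m-1)w^{m-2}s^{(1)}\rho,\qquad Y(w^2\rho)=2s\rho,\tag{2.4}$$
where $\varrho$ multiplies $T^aT^{*b}$ by $-i\sqrt3(a-b)$. A second differentiation gives
$$X^2(w^2T^aT^{*b})=-6\left(a+b+2+(a-b)^2\right)T^aT^{*b}.\tag{2.5}$$

## 3. General comments on the resonance conditions

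We apply the test [8] to $F$, as in [3]. Near a noncharacteristic manifold $\phi=x+\psi(y_1,\dots,y_{d-1})=0$ we substitute
$$g=n\log\phi+\sum_{r\ge0}c_r(y)\phi^r .\tag{3.1}$$
The equation *passes* if the following holds for every such manifold. Each nonzero leading exponent $n$ is a positive integer, its resonances are distinct integers, and (3.1) exists with arbitrary $c_r$ at the nonnegative resonances. These $c_r$ and $\psi$ are the *data*; $\psi$ corresponds to $r=-1$.

Passing is preserved by linear changes of variables, by noncharacteristic reductions to fewer variables, and by adding a quadratic polynomial to $g$. By scaling, the top-order part of a passing equation also passes.

Fix a homogeneous one-dimensional $Q$ of order $N$ that passes. Let $\mathcal P$ be the space of operators of order at most $N$ whose part of order $N$ reduces to a multiple of $Q$ in every direction. For $P\in\mathcal P$ near $Q$, the exponents and resonances are those of $Q$. For fixed data the resonance conditions $C(P)=0$ are therefore holomorphic in $P$.

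Let $\mathcal T\subset\mathcal P$ be the common kernel of the differentials $dC_Q$, for all data. Equivalently, $R\in\mathcal T$ if, for every expansion (3.1) solving $Q[g]=0$, the linear equation
$$Q'[g]\,u=-R[g]\tag{3.2}$$
has a power series solution $u$ in $\phi$. The invariances above show that $Q^\bullet$ and $Q^{(1)}$ lie in $\mathcal T$.

**Lemma 1.** *(i) $\mathcal T$ is graded by order and degree, and is stable under $E$, $X$ and $Y$.*

*(ii) If $P$ and $P_0$ pass and have top-order part $Q$, then the highest-order part of $P-P_0$ lies in $\mathcal T$.*

*(iii) If $P\in\mathcal P$ is homogeneous, passes, and has degree-zero part $Q$, then the lowest-degree part of $P-Q$ lies in $\mathcal T$.*

*Proof.* The scalings of the variables, the shear $x\to x+\eta y$, and the addition of multiples of $xy$ or $y^2$ to $g$ all permute the expansions solving $Q[g]=0$. This gives (i).

For (ii), rescale so that the terms of order $N-l$ acquire a factor $\epsilon^l$. Both operators are then $Q+O(\epsilon)$, and their difference is $\epsilon^lR+O(\epsilon^{l+1})$ for some $l$. Thus
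$$0=C(P_\epsilon)-C(P_{0,\epsilon})=\epsilon^l\,dC_Q(R)+O(\epsilon^{l+1}).$$
For (iii), argue in the same way, rescaling only the $y_i$. ∎

Let $\mathcal T_m$ be the part of $\mathcal T$ of degree $m$ in *two* variables.

**Lemma 2.** *Suppose that $\mathcal T_2=0$ and that $E$ is injective on $\mathcal T_1$. Then, in any number of variables, $\mathcal T$ is spanned by $\mathcal T_0$ and one copy of $\mathcal T_1$ for each $y_i$.*

*Proof.* Let $R\in\mathcal T_m$ with $m\ge3$. By induction $ER=XR=0$. So $R=w^m\rho$, and (2.4), read modulo $w^{m-1}$, gives $\rho=0$.

In $d$ variables, restrict $R\in\mathcal T$ to functions of $x$ and $y=\sum\eta_iy_i$. This settles degree one, and shows that all such restrictions vanish in degree $m\ge2$.

We claim that $E_iR=0$ in that case, where $E_i$ is the operator $E$ for $y_i$. For $m=2$, the vanishing of the restrictions gives $(\sum\eta_iE_i)^2R=0$. Hence all $E_jE_iR$ vanish, and injectivity gives the claim. For $m>2$ it follows by induction.

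So $R$ is a polynomial in the corresponding $w_1,\dots,w_{d-1}$, with coefficients depending on $k$. Its restrictions are obtained by putting $w_i=\eta_iw$. They all vanish, so $R=0$. ∎

Now let $R\in\mathcal T_m$ have order $M$. Its linearization at $g=n\log x$ maps $e^yx^r$ to $J_R(r)e^yx^{r-M+m}$, which defines $J_R$. If $r$ is a resonance, the image of $Q'[n\log x]$ contains no term $x^{r-N}$. Equation (3.2) therefore gives four tests.

- **A$(n)$.** If $m=0$ and $N-M$ is a resonance for $n$, then $R[n\log x]=0$.
- **B$(n;r,r')$.** If $R[n\log x]=0$, and $r\ge-1$ and $r'=r+N-M+m$ are resonances, then $J_R(r)=0$. This follows by differentiating the condition at $r'$ with respect to the datum at $r$.
- **C.** If $\Gamma Q$ is a total $x$-derivative, then $\operatorname{Res}\Gamma R=0$ on every expansion. Indeed, $\Gamma Q'[g]u$ is then a total derivative on solutions.
- **D.** If an expansion with $\phi=x$ equals $n\log x$ at $y=0$, then $R[g]|_{y=0}$ has no term $x^{r-N}$ with $r\ge0$ a resonance.

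Write $[r]_i=r(r-1)\cdots(r-i+1)$, let $\Delta$ be the forward difference, and abbreviate $J_{Q_M}$ to $J_M$. The values we need are
$$\begin{gathered}
J_{S^{(m)}}=\Delta^mJ_S,\qquad J_2=[r]_2,\qquad J_4=[r]_4-12n[r]_2,\\
J_{6a}=[r]_6-20n[r]_4+40n[r]_3+120n(n-1)[r]_2,\\
J_{w^2}=-2n,\qquad J_{w^2s}=12n(n-1)-2nr(r+1).
\end{gathered}\tag{3.3}$$
The first formula follows from $\partial_x+\theta=e^{-\theta x}\partial_xe^{\theta x}$.

## 4. Singularity analysis of trilinear equations

### 4.1 Leading behaviors

We use the following result of [2]. For $6\le N\le12$, the nondegenerate homogeneous one-dimensional operators that pass are the multiples of the six below. Their exponents, and their resonances other than $-1,0,1$, follow from (2.1).

| $Q$ | exponent: resonances |
|---|---|
| $Q_{6a}$ | **1**: 2, 5, 8; **3**: −3, 8, 10 |
| $Q_{6b}$ | **1**: 2, 3, 10; **2**: −2, 5, 12 |
| $Q_7$ | **1**: 2, 3, 6, 10; **2**: −2, 5, 6, 12 |
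| $Q_{8a}$ | **1**: 2, 3, 4, 9, 10; **2**: −2, 3, 5, 10, 12; **7**: −7, −5, 10, 12, 18 |
| $Q_{8b}$ | **1**: 2, 3, 4, 7, 12; **2**: −2, 3, 4, 9, 14; **5**: −5, −4, 7, 12, 18 |
| $Q_{10}$ | **1**: 2, 3, 4, 5, 6, 12, 13; **2**: −2, 2, 3, 5, 9, 12, 16; **3**: −3, −2, 4, 5, 11, 12, 18; **14**: −13, −11, −7, 12, 16, 18, 30 |

For a listed exponent, $J_Q$ is the monic polynomial whose roots are the resonances.

**Theorem 1.** *A nondegenerate trilinear equation of order $6\le N\le12$, in any number of variables, passes the Painlevé test if and only if it is a constant multiple of one of*
$$\begin{aligned}
&\text{(6a)}&&Q_{6a}+g_{xy}+c=0,\\
&\text{(6b)}&&Q_{6b}+5(g_{xxxy}+6g_{xx}g_{xy})-5g_{yy}+g_{xt}+c=0,\\
&\text{(7)}&&\text{the $x$-derivative of (6b)},\\
&\text{(8a)}&&Q_{8a}+g_{xxxy}+6g_{xx}g_{xy}+bg_{xx}+c=0,\\
&\text{(8b)}&&Q_{8b}+bQ_{6b}+g_{xy}+c=0,\\
&\text{(10)}&&Q_{10}+3Q_{6a}^{(1)}+6g_{yy}+bQ_4+\gamma g_{xx}+c=0 .
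\end{aligned}$$
*Here $g_{xx}$ may first be replaced throughout by $g_{xx}+a$. Then $\partial_x\ne0$, $\partial_y$ and $\partial_t$ may be any constant vector fields, independent or not. The constants $a,b,c,\gamma$ are arbitrary.*

Explicitly,
$$3Q_{6a}^{(1)}=18g_{xxxxxy}+240g_{xx}g_{xxxy}+180g_{xxx}g_{xxy}+120Q_4g_{xy}.$$
Equations (4.7) and (4.9) of [3], with parameter $\alpha$, are (8a) with $c=-5\alpha^4/96$ and (10) with $\gamma=-\alpha^4/150$. To see this, shift $v$ by $-\alpha/2$ and $-\alpha/10$ respectively, and redefine $\partial_y$. The equation of [4] corresponds to $\gamma=0$. The family (8b) is missing from the list of PDE's in [3]; it consists of known Sawada–Kotera flows.

Equation (6b) is the Sawada–Kotera–Ramani equation, and it and its derivative are known to pass [3,9]. In Section 5.2 we prove, independently of the present section, that the other four pass. Dependent vector fields are covered by taking limits. It remains to prove that the list is complete.

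### 4.2 Resonance conditions

We show that $\mathcal T_2=0$ in every case, and that $\mathcal T_0$ and $\mathcal T_1$ lie in the spans of the following *allowed* terms.

| $Q$ | degree 0 | degree 1 |
|---|---|---|
| $Q_{6a}$ | $Q,\ Q_4,\ Q_2,\ 1$ | $Q^{(1)},\ g_{xy}$ |
| $Q_{6b}$ | $Q,\ Q_4,\ Q_2,\ 1$ | $Q^{(1)},\ Q_4^{(1)},\ g_{xy}$ |
| $Q_7$ | $Q,\ Q_5,\ Q_3$ | $Q^{(1)},\ \partial_xQ_4^{(1)},\ g_{xxy}$ |
| $Q_{8a}$ | $Q,\ Q_{6a},\ Q_4,\ Q_2,\ 1$ | $Q^{(1)},\ Q_{6a}^{(1)},\ Q_4^{(1)}$ |
| $Q_{8b}$ | $Q,\ Q_{6a},\ Q_{6b},\ Q_2,\ 1$ | $Q^{(1)},\ g_{xy}$ |
| $Q_{10}$ | $Q,\ Q_{8a},\ Q_{6a},\ Q_4,\ Q_2,\ 1$ | $Q^{(1)},\ Q_{6a}^{(1)}$ |

By Lemma 1(i), (2.3) and (2.4), few terms need testing.

An element of $\mathcal T_1$ has the form $S^{(1)}+w\rho$ with $S$ allowed. Up to order 10 there is one symbol $w\rho$ at each of the orders 5, 7, 8, 9 and 10. The operator $X$ maps these to nonzero multiples of $Q_3$, $Q_5$, $h$, $Q_7$ and $sh$. The image must be allowed, so $w\rho$ can occur only for $Q=Q_7$, and at order 8 for $Q=Q_{8b}$.

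An element of $\mathcal T_2$ has the form $S^{(2)}+w^2\rho$, with both $S^{(1)}$ and $s\rho$ allowed. The one exception is order 5 for $Q=Q_7$, where the candidate is $\partial_xQ_4^{(2)}$.

Test C will use $\Gamma=v_1$ for $Q_{6a}$ and $Q_{10}$, $\Gamma=2v_2+v^2$ for $Q_7$, and $\Gamma=(2v_2+v^2)_x$ for $Q_{8b}$. Integration by parts in (2.1) shows that these are integrating factors.

**N = 6a.**

*Degree 0.* A(3) removes $Q_5$. Test C with $v=-6x^{-2}+x^3+\cdots$ removes $Q_3$, since $\operatorname{Res}v_1^2=72$.

*Degree 1.* B(1;5,8) removes $Q_4^{(1)}$.

*Degree 2.* B(1;2,8) removes $g_{yy}$, and B(1;1,5) removes $w^2$. At order 6,
$$X(\alpha Q_{6a}^{(2)}+\mu w^2s)=(80\alpha-\mu)Q_4^{(1)},\tag{4.1}$$
so $\mu=80\alpha$. Test B(3;8,10) gives $17280\alpha-360\mu=0$. Hence $\alpha=\mu=0$.

**N = 6b.**

*Degree 0.* A(2) removes $Q_5$, and A(1) removes $Q_3$. Degree 1 needs no test.

*Degree 2.* B(2;−1,5) removes $g_{yy}$. For $\alpha Q_4^{(2)}+\mu w^2$, the tests B(1;−1,3) and B(2;1,5) give $\mu=0$ and $48\alpha+4\mu=0$. For $\alpha Q_{6b}^{(2)}+\mu w^2s$, B(1;1,3) gives $\mu=0$. On the expansion
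$$g=2\log x+yx^5-\tfrac{20}{33}y^2x^{10}+O(y^3)$$
we have $Q_{6b}^{(2)}|_{y=0}=-33600x^6$. Test D at $r=12$ then gives $\alpha=0$.

**N = 7.**

*Degree 0.* A(2) removes $Q_2$ and leaves only $Q_{6b}$ at order 6. B(1;3,6) removes $Q_4$. Take $v=-6x^{-2}+x+\cdots$, for which $\operatorname{Res}\Gamma=-12$. On this expansion $Q_{6b}$ is independent of $x$, and the datum at $r=6$ makes it an arbitrary function of $y$. So C removes $Q_{6b}$ and $1$.

*Degree 1.* The additional candidates can be taken as $\partial_yQ_{6b}$ and $\partial_yQ_4$. The same test C removes the first, and B(1;3,6) removes the second.

*Degree 2.* B(2;6,12) removes $g_{xyy}$, and B(2;1,5) removes $\partial_xQ_4^{(2)}$. There remains $\alpha Q_7^{(2)}+\mu w^2\tau$. Put $f=g_y$ and $q=g_{yy}$, with numerical subscripts denoting $x$-derivatives. Then
$$\begin{aligned}
Q_7^{(2)}&=\partial_xQ_{6b}^{(2)}+12\,\partial_y(f_5+20g_2f_3+10Q_4f_1),\\
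w^2\tau&=2g_2q_3-3g_3q_2-3Q_4q_1+2Q_5q-4f_1f_4+6f_2f_3+36g_2f_1f_2-42g_3f_1^2 .
\end{aligned}$$
Apply D at $r=6$ to the two expansions
$$g=\log x+yx^2-y^2x^4+O(y^3),\qquad g=\log x+y(x+x^3)+O(y^2x^6).$$
They give $5760\alpha-240\mu=0$ and $8640\alpha+720\mu=0$. Hence $\alpha=\mu=0$.

**N = 8a.**

*Degree 0.* A(7) removes $Q_7$, and A(2) removes $Q_5$ and $Q_3$. At order 6 we may subtract a multiple of $Q^\bullet$, and B(2;3,5) removes $Q_{6b}$.

*Degree 1.* B(1;2,9) removes $g_{xy}$.

*Degree 2.* B(2;1,3) removes $Q_{8a}^{(2)}$. For $\alpha Q_{6a}^{(2)}+\mu w^2s$, the tests B(2;−1,3) and B(2;1,5) give
$$-240\alpha+24\mu=960\alpha+16\mu=0.$$
For $\alpha Q_4^{(2)}+\mu w^2$, the tests B(1;3,9) and B(1;4,10) give
$$48\alpha-2\mu=120\alpha-2\mu=0.$$
Both systems have only the zero solution.

**N = 8b.**

*Degree 0.* A(5) removes $Q_7$, and A(2) removes $Q_5$ and $Q_4$. Test C with $v=-6x^{-2}+x^5+\cdots$ removes $Q_3$, since $\operatorname{Res}\Gamma v_1=1728$.

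*Degree 1.* For the symbol $w\rho$ of order 8 and $n=2$, $J$ is a nonzero multiple of
$$[r+2]_5-5[r+2]_4+20[r+2]_3 .$$
So B(2;3,4) removes it. For $\alpha Q_{6a}^{(1)}+\mu Q_{6b}^{(1)}$, the tests B(1;4,7) and B(2;1,4) give $480\alpha+2880\mu=480\alpha+720\mu=0$.

*Degree 2.* B(1;4,12) removes $g_{yy}$, and B(1;1,7) removes $w^2$. At order 8 we need
$$X(\alpha Q_{8b}^{(2)}+\mu w^2s^2)=\left(\tfrac{56}3\alpha(h+8s^3)-\tfrac23\mu s^3\right)^{(1)}=0 .$$
Hence $\alpha=\mu=0$.

**N = 10.**

*Degree 0.* Order 9 is spanned by $T^9+T^{*9}$ and $\partial_x(F^{-2}D_x^8F\cdot F)$. The first does not vanish on $F=x^3$. The second vanishes on $F=x^n$ exactly for $n=0,1,2,3$. So A(3) and A(14) remove both.

B(2;2,5) removes $Q_7$, A(3) leaves only $Q_{6a}$ at order 6, and A(2) removes $Q_5$. For test C take the solution
$$v=-6x^{-2}+x^3-\tfrac{45}{2464}x^8+\cdots,\qquad\text{on which}\qquad 6Q_{8b}=504x^{-3}-99x^2+\cdots .$$
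Then $\operatorname{Res}(6v_1Q_{8b})=324$ and $\operatorname{Res}v_1^2=72$. This leaves only $Q^\bullet$ at order 8 and removes $Q_3$.

*Degree 1.* B(2;2,5), B(1;5,12) and B(1;3,12) remove $Q_{8a}^{(1)}$, $Q_4^{(1)}$ and $g_{xy}$ respectively.

*Degree 2.* At order 10 the candidate is $\alpha Q_{10}^{(2)}+\mu w^2(4h+5s^3)$, and $X$ must annihilate it. By (2.2), (2.3) and (2.5), $X^2$ maps its two terms to nonzero multiples of $7h+20s^3$ and $176h+40s^3$. These are independent, so $\alpha=\mu=0$.

At order 6, (4.1) gives $\mu=80\alpha$, while B(1;6,12) gives $5040\alpha-84\mu=0$. Again $\alpha=\mu=0$. Finally, $w^2$ is excluded because $Xw^2=-4g_{xy}$ is not allowed.

This establishes the table. In every case $E$ is injective on the allowed terms of degree 1, so Lemma 2 applies.

### 4.3 Completion of the classification

Let $P$ pass, and let $P_N$ be its top-order part. The normalized reductions of $P_N$ to noncharacteristic directions vary continuously and belong to a finite list. They therefore all equal one operator $Q$, and $P\in\mathcal P$.

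Choose coordinates in which the linear part of $P_N$ has the term $\partial_x^Ng$ and no term $\partial_x^{N-1}\partial_{y_i}g$. If $P_N\ne Q$, Lemmas 1(iii) and 2 make the lowest-degree part of $P_N-Q$ a nonzero combination of copies of $Q^{(1)}$. This contradicts the choice of coordinates. Thus *the leading part is necessarily one-dimensional.*

One allowed term is obstructed only at second order, namely $Q_{6a}^{(1)}$ in case 8a. Suppose that it occurs, and reduce to two variables so that its coefficient $\eta$ is nonzero. By Lemma 1(ii) with $P_0=Q$, there are no terms of order 7, and those of order 6 have degree at most 1.

The resonance conditions are graded by order and degree. Their component of degree 2 that lies four orders below the top therefore involves only $\eta^2$ and the terms of order 4 and degree 2. It follows that
$$Q_{8a}+\delta\eta\,Q_{6a}^{(1)}+\delta^2(\alpha Q_4^{(2)}+\mu w^2)$$
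satisfies the conditions modulo $\delta^3$, for some $\alpha$ and $\mu$.

Linearize this equation at its solution $n\log x$, and substitute a combination of $e^yx^r$, $\delta e^yx^{r+3}$ and $\delta^2e^yx^{r+6}$. If $r$ and $r+6$ are resonances and $r+3$ is not, we obtain
$$\alpha\,\Delta^2J_4(r)-2n\mu=\eta^2\,\frac{\Delta J_{6a}(r)\,\Delta J_{6a}(r+3)}{J_{8a}(r+3)} .$$
For $(n,r)=(1,3)$, $(1,4)$ and $(2,-1)$ this reads
$$48\alpha-2\mu=-\tfrac{20}3\eta^2,\qquad120\alpha-2\mu=-\tfrac{40}3\eta^2,\qquad-24\alpha-4\mu=60\eta^2 .$$
The first two equations give $-24\alpha-4\mu=-\tfrac{20}9\eta^2$. Hence $\eta=0$, a contradiction.

Now suppose that $P$ agrees, in all orders above $M$, with a member $P_0$ of the corresponding family. By Lemma 1(ii), the part of $P-P_0$ of order $M$ is allowed. Every remaining allowed term can be produced by changing a parameter of $P_0$ that does not affect the higher orders:

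| family | order $N-2$ | $N-4$ | $N-6$ | $N-8$ | $N-10$ |
|---|---|---|---|---|---|
| (6a) | $a$ | $\partial_y$ | $c$ | | |
| (6b) | $\partial_y$ | $\partial_t$ | $c$ | | |
| (7) | $\partial_y$ | $\partial_t$ | | | |
| (8a) | $a$ | $\partial_y$ | $b$ | $c$ | |
| (8b) | $a,\ b$ | | $\partial_y$ | $c$ | |
| (10) | $a$ | $\partial_y$ | $b$ | $\gamma$ | $c$ |

Here $\partial_y$ and $\partial_t$ range over all constant vector fields, including multiples of $\partial_x$. Descending induction on $M$ proves Theorem 1. ∎

## 5. Integrability of the equations

In Sections 5.1 and 5.2 the variables $x$ and $y$ are independent, and $\partial=\partial_x$. By adding a quadratic polynomial to $g$ we take $a=0$, and in (10) also $b=c=0$.

### 5.1 Lax pairs

Equation (6a) is a KdV flow, with $L=\partial^2+2g_{xx}$ and $\chi_y=-16(L^{5/2})_+\chi$. At order 8 take $L=\partial^3+v\partial$ and $B_i=(L^{i/3})_+$. Equation (8b) has the standard pair $L\chi=\lambda\chi$, $\chi_y=(27B_7+9bB_5)\chi$ [10].

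For the other two equations we need some notation. Write $f\sigma^l$ for the operator $\sum_i\binom li\partial^if\partial^{l-i}$. Put $V=8g_{xx}$, $W=128g_{xy}$ and
$$\begin{aligned}
\ell_3&=\sigma^3+2V\sigma,\\
\ell_7&=\tfrac56\sigma^7+10V\sigma^5+(20V_2+30V^2)\sigma^3+(2W+98V_4+180VV_2+120V_1^2+30V^3)\sigma .
\end{aligned}$$

**Theorem 2.** *The $x$-derivative of (8a) is the compatibility condition of*
$$\chi_{xxx}+v\chi_x=\lambda\chi,\qquad\chi_y=9B_5\chi-\frac{Z\chi_{xx}-Z_x\chi_x}{3\lambda},\qquad Z=6(g_{xy}+Q_{6b})+b .\tag{5.1}$$
*The $x$-derivative of (10) is the compatibility condition of*
$$(\ell_7+16\lambda\ell_3)\chi_x=\tfrac{64}5\left(\lambda^2+\tfrac\gamma6\right)\chi,\qquad\chi_y=(\partial^4+20g_{xx}\partial^2+10Q_4+\lambda)\chi_x .\tag{5.2}$$

*Proof.* By (2.1), $Q_{8a}=(\partial^2+v)Q_{6b}$. So (8a) says that $G=Z_{xx}+vZ$ equals $-6c$. We have
$$v_y=Z_x-6\partial_xQ_{6b},\qquad 9[L,B_5]=6(\partial_xQ_{6b})\partial,$$
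$$[L,\,Z\partial^2-Z_x\partial]=3Z_x\partial L-2G_x\partial^2-G_{xx}\partial .$$
Thus (5.1) is compatible exactly when $G_x=0$.

For (10), let $\mathcal M=\partial(\partial^4+20g_{xx}\partial^2+10Q_4)$. On skew-adjoint operators define
$$\mathcal D\Lambda=16(\Lambda_y+\Lambda\mathcal M+\mathcal M^\dagger\Lambda).$$
With a prime denoting the $x$-derivative of the coefficients, we claim that
$$\mathcal D\partial^{-1}=-20\ell_3',\qquad\mathcal D\ell_3=\ell_7',\qquad\mathcal D\ell_7=\tfrac{2048}3\left(Q_{10}+3Q_{6a}^{(1)}+6g_{yy}\right)_x\sigma .\tag{5.3}$$
The first identity is immediate.

The product of $f\sigma^l$ and $u\sigma^i$ is $(\sigma+\partial_u)^l(\sigma-\partial_f)^ifu$, where $\partial_f$ and $\partial_u$ differentiate the indicated factor. Therefore $\mathcal D(f\sigma^l)$ is $16f_y\sigma^l$ plus the part odd in $\sigma$ of
$$\sigma^l(\sigma-j)^5f+10(\sigma+k)^l\left[(\sigma-j)^3-k(\sigma-j)^2+k^2(\sigma-j)+3k^3\right]fV+15(\sigma+k)^l(\sigma-j+k)fV^2 .$$
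In this formula $j$ differentiates $f$, and $k$ differentiates $V$ or $V^2$. Since $16V_y=W_1$, it gives
$$\mathcal D\ell_3=10V_1\sigma^5+(20V_3+60VV_1)\sigma^3+(2W_1+98V_5+180VV_3+420V_1V_2+90V^2V_1)\sigma=\ell_7' .$$

For $\mathcal D\ell_7$ we list the contributions free of $W$. The last four columns correspond to the four terms of $\ell_7$.

| power | monomials | from $\sigma^7$ | from $\sigma^5$ | from $\sigma^3$ | from $\sigma$ |
|---|---|---|---|---|---|
| $\sigma^9$ | $V_1$ | 50 | −50 | 0 | 0 |
| $\sigma^7$ | $V_3,\ VV_1$ | 200, 200 | −100, 100 | −100, −300 | 0 |
| $\sigma^5$ | $V_5,\ VV_3,\ V_1V_2,\ V^2V_1$ | 700, 1400, 4200, 0 | −10, 700, −700, 1650 | −200, −1200, −1400, −1200 | −490, −900, −2100, −450 |
| $\sigma^3$ | $V_7,\ VV_5,\ V_1V_4,\ V_2V_3$ | 1000, 1400, 7000, 14000 | 0, 3600, −500, 1000 | −20, −260, 1300, −600 | −980, −4740, −7800, −14400 |
| $\sigma^3$ | $V^2V_3,\ VV_1V_2,\ V_1^3,\ V^3V_1$ | 0 | 6000, 15000, −3000, 0 | 300, 3000, 4800, 2700 | −6300, −18000, −1800, −2700 |
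| $\sigma$ | $V_9,\ VV_7,\ V_1V_6,\ V_2V_5,\ V_3V_4$ | 550/3, 200, 1400, 4200, 7000 | 0, 1600, −300, −200, −500 | 0, 0, 0, 1400, −200 | −98, −1160, 820, −2200, −1180 |
| $\sigma$ | $V^2V_5,\ VV_1V_4,\ VV_2V_3,\ V_1^2V_3,\ V_1V_2^2$ | 0 | 1800, 7500, 18000, −6000, −4500 | 3000, −600, −1200, −1800, 1800 | −3360, 780, −7200, 15000, 9900 |
| $\sigma$ | $V^3V_3,\ V^2V_1V_2,\ VV_1^3,\ V^4V_1$ | 0 | 0 | 3600, 5400, −5400, 0 | −2400, 1800, 9000, 450 |

These cancel, except at the first power of $\sigma$, where they add up to $\frac{2048}3\partial_xQ_{10}$. The terms containing $W$ cancel at $\sigma^5$ and $\sigma^3$. At $\sigma$ they give the $x$-derivative of
$$4096g_{yy}+96W_4+160VW_2+120V_1W_1+(80V_2+60V^2)W=\tfrac{2048}3\left(6g_{yy}+3Q_{6a}^{(1)}\right).$$
This proves (5.3).

Replacing $\mathcal M$ by $\mathcal M+\lambda\partial$ adds $-16\lambda\Lambda'$ to $\mathcal D\Lambda$. Take
$$\Lambda=\ell_7+16\lambda\ell_3-\tfrac{64}5(\lambda^2+\tfrac\gamma6)\partial^{-1}.$$
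By (5.3) all terms in $\lambda$ cancel, and
$$\mathcal D\Lambda-16\lambda\Lambda'=\tfrac{2048}3\left(Q_{10}+3Q_{6a}^{(1)}+6g_{yy}+\gamma g_{xx}\right)_x\sigma .$$
The vanishing of the left side is the compatibility condition of (5.2). ∎

### 5.2 The Painlevé property

**Theorem 3.** *Let $g$ be a holomorphic solution of (6a), (8a), (8b) or (10) on a product of discs $D_1\times D_2$. Then $F=e^g$ extends holomorphically to $\mathbb C\times D_2$. Moreover, these four equations pass the Painlevé test.*

*Proof.* We adapt Domrin's method [7] to the scalar pairs above. Assume $0\in D_1$. Put $\lambda=z^2$, $z^3$ or $z^4$ for $N=6$, $8$ or $10$. For $\Psi=(\chi,\chi_x/z,\chi_{xx}/z^2,\dots)^T$ the pair becomes
$$\Psi_x=z\mathcal A\Psi,\qquad\Psi_y=z^m\mathcal B\Psi,\qquad m=5\text{ or }7 .\tag{5.4}$$
Here $\mathcal A$ and $\mathcal B$ are polynomials in $1/z$. Their leading terms $\mathcal A_0$ and $\mathcal B_0$ are constant and commute, and $\mathcal A$ has no term in $1/z$.

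The eigenvalues of $\mathcal B_0$ are distinct. This is clear for $N=6$ and $8$. For $N=10$, the eigenvalues $\nu$ of $\mathcal A_0$ satisfy $25\nu^8+30\nu^4-3=0$, so $\nu^4=(-3\pm2\sqrt3)/5$. Those of $\mathcal B_0$ are $\nu(\nu^4+1)$, and their fourth powers take two values of opposite sign. We work in an eigenbasis in which $\chi=\mathbf e\Psi$, with $\mathbf e=(1,\dots,1)$.

*Step 1: a formal solution.* Write $\mathcal B=\mathcal B_0+\tilde{\mathcal B}$. The gauge transformation $1+H$, with $H=\sum_{i\ge1}H_iz^{-i}$ off-diagonal, diagonalizes the $y$-equation if
$$[\mathcal B_0,H]=z^{-m}H_y+(1+H)\operatorname{diag}\big(\tilde{\mathcal B}(1+H)\big)-\tilde{\mathcal B}(1+H).$$
This determines the $H_i$ recursively.

On a small polydisc use the Nagumo norms $\|f\|_q=\sup|f|\,d(y)^q$, where $d(y)\le1$ is the distance to the boundary of the $y$-disc. They satisfy
$$\|fu\|_{q+q'}\le\|f\|_q\|u\|_{q'},\qquad \|f_y\|_{q+1}\le e(q+1)\|f\|_q .$$
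Hence $\sum\|H_i\|_{i/m}\,i!^{-1/m}\zeta^i$ is majorized by the solution $U=O(\zeta)$ of
$$U=C\zeta^mU+C\zeta(1-\zeta)^{-1}(1+U)^2,$$
which converges. Thus $|H_i|\le C^{i+1}i!^{1/m}$ locally uniformly.

Since $\mathcal B_0$ has simple spectrum, compatibility forces the transformed $x$-equation to be diagonal as well. Integrating it gives a formal solution $\Phi e^{zx\mathcal A_0}$ with $\Phi=1+O(1/z)$. The bound on the coefficients is preserved by products, inverses and exponentials, so it holds for $\Phi^{\pm1}$.

*Step 2: continuation of $v$.* Let $\chi=\mathbf e\Phi e^{zx\mathcal A_0}$ and $\Phi_0=\Phi|_{x=0}$. The subscripts $+$ and $-$ select the nonnegative and negative powers of $z$.

By the scalar spectral equation, each $x$-derivative of $\chi$ at $0$ is a polynomial row vector times $\Phi_0$. Every such vector satisfies
$$\chi_-=\mathcal G\chi_+,\qquad\mathcal Gf=-(f\Phi_0^{-1})_-\Phi_0 .$$
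By Step 1, each coefficient of this relation is a uniformly convergent series near $x=0$. The relation therefore holds there.

Combining it with $(\chi e^{-zx\mathcal A_0})_+=\mathbf e$ gives
$$(1+K)\chi_+=\mathbf e\,e^{zx\mathcal A_0},\qquad Kf=\big((\mathcal Gf)e^{-zx\mathcal A_0}\big)_+e^{zx\mathcal A_0}.$$
The entry of $\mathcal G$ from $z^l$ to $z^{-j}$ is at most $C^{j+l}(j+l)!^{1/m}$. The entry of the remaining map from $z^{-j}$ to $z^i$ is at most $(C|x|)^{i+j}/(i+j)!$. So, for $x$ in any bounded set,
$$|K_{il}|\le C^{i+l+1}\,l!^{1/m}/i! .$$

For the norm $\sup_i|f_i|\,i!^{1/2}$, the entries of $K$ are absolutely summable. Thus $K$ is nuclear, holomorphic in $(x,y)$ for all $x\in\mathbb C$, and zero at $x=0$. By Fredholm theory $(1+K)^{-1}$ is meromorphic.

The coefficient of $1/z$ in $\mathbf e\Phi=(\chi_++\mathcal G\chi_+)e^{-zx\mathcal A_0}$ is then meromorphic too. The spectral equation shows that its $x$-derivative is $v$ times a nonzero constant row; for $N=10$ this uses $5\nu^4+1\ne0$. Hence $v$ is meromorphic on $\mathbb C\times D_2$, with no polar component $y=\text{const}$.

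*Step 3: the poles.* Consider a generic point of a polar curve $\phi=x+\psi(y)=0$. A pole of order greater than two is impossible, because $v^{N/2}$ would be the only most singular term of the equation. So
$$g=(n(y)+n_1(y)\phi)\log\phi+\text{holomorphic}.$$
The coefficient of $\phi^{-N}$ shows that $n$ is zero or one of the listed positive integers. The coefficient of $\phi^{1-N}$ gives $n_1=0$, because $r=1$ is a simple root of $J_Q$. Thus $F$ is single-valued and holomorphic outside a discrete set, and that set is removable.

*Step 4: the test.* Suppose that a resonance condition first fails at $r$. There are no terms of order $N-1$, so $r\ge2$. The expansion (3.1) can be continued formally with powers of $\log\phi$, and a logarithm appears in $v$ at this place.

Put $\phi=\epsilon\xi$ and $z=\hat z/\epsilon$, and replace $\log\phi$ by $\log\xi$. Modulo $\epsilon^{r+1}$, (5.4) becomes a compatible pair in $(\xi,y)$ that is holomorphic near $\xi=1$. It has the same $\mathcal A_0$ and $\mathcal B_0$, with $\epsilon^m\partial_y$ in place of $\partial_y$. Steps 1 and 2 apply unchanged over $\mathbb C[\epsilon]/(\epsilon^{r+1})$. The coefficient of $\epsilon^r$ in $\epsilon^2v$ is therefore meromorphic for all $\xi$, which contradicts the presence of $\log\xi$. ∎

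### 5.3 Multisoliton solutions

A link between the Painlevé property and the truncation of Hirota's series was pointed out in [11]. For our equations the truncation can be proved directly.

**Theorem 4.** *Let $P$ be an equation of Theorem 1 with $p(0)=0$. Let $\kappa_1,\dots,\kappa_n$ have nonzero $x$-components and satisfy $p(\kappa_i)=0$. Assume that $p(\sum\alpha_i\kappa_i)\ne0$ for all $\alpha\in\mathbb Z_{\ge0}^n$ with $|\alpha|\ge2$. Then, with $\zeta_i=\epsilon_ie^{\kappa_i\cdot\mathbf x}$ and arbitrary constants $\epsilon_i$,*
$$F=\sum_{I\subset\{1,\dots,n\}}\ \prod_{i<j\in I}A_{ij}\prod_{i\in I}\zeta_i,\qquad A_{ij}=-\frac{2P(\kappa_i,\kappa_j,0)}{p(\kappa_i+\kappa_j)},\tag{5.5}$$
*is a solution.*

*Proof.* The hypothesis gives a unique formal solution $F=1+\sum\zeta_i+\cdots$. Write it as $\sum F_\alpha(\zeta)\,\zeta_2^{\alpha_2}\cdots\zeta_n^{\alpha_n}$ with $\zeta=\zeta_1$. Each $P$ in the list is even or odd, so $F_0=1+\zeta$. We show by induction on $|\alpha|$ that $F_\alpha$ is a polynomial of degree at most one.

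Put $l=\sum_{i\ge2}\alpha_i\kappa_i$ and $\vartheta=\zeta\,d/d\zeta$. Then
$$\left[p(l+\vartheta\kappa_1)+2\zeta P(l+\vartheta\kappa_1,\kappa_1,0)+\zeta^2p(l+(\vartheta-1)\kappa_1)\right]F_\alpha=S_\alpha,\tag{5.6}$$
where $S_\alpha$ is a polynomial of degree at most three, by induction. This is an equation of order $N$ whose only singular points are $0$, $-1$ and $\infty$, all of them regular.

We claim that all its solutions are holomorphic at $\zeta=-1$. Treat $\epsilon_2,\dots,\epsilon_n$ as nilpotent, keeping only the monomials that properly divide $\epsilon^\alpha$. By Weierstrass preparation, the terms already found form an expansion (3.1) with exponent 1 near $\zeta=-1$. Its data are polynomials in the restrictions of $\zeta_2,\dots,\zeta_n$ to that hyperplane.

Now add to each of the $N$ data an arbitrary multiple of the monomial with index $\alpha$. The equation passes the test, so the expansion still exists. Its coefficient of $\epsilon^\alpha$ gives an $N$-dimensional affine family of power series solutions of (5.6). These converge because the singular point is regular, and the claim follows.

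Thus $F_\alpha$ is entire and of polynomial growth, so it is a polynomial. If its degree $q$ were at least two, the coefficient of $\zeta^{q+2}$ in (5.6) would give $p(l+(q-1)\kappa_1)=0$, contrary to the hypothesis. This completes the induction.

We may now write $F=F^{[0]}+\zeta_1F^{[1]}$. By gauge invariance, the coefficient of $\zeta_1^3$ in the equation says that $F^{[1]}$ is itself a solution. It begins with $1+\sum A_{1j}\zeta_j$. By uniqueness it is $F^{[0]}$ with each $\zeta_j$ replaced by $A_{1j}\zeta_j$. Induction on $n$ gives (5.5). ∎

For example, (10) with $a=b=c=0$ has the dispersion curve
$$k^{10}+18k^5\omega+6\omega^2+\gamma k^2=0,$$
whose branches at infinity are $\omega\sim(-9\pm5\sqrt3)k^5/6$. The two coefficients have an irrational ratio, and the leading terms show that no excluded equality holds identically. The same reasoning applies to (8a), where $\omega\sim-k^5$. So (5.5) holds for generic points of these branches, and by continuity wherever the $A_{ij}$ are defined.

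## 6. Conclusion

The nondegenerate trilinear PDE's of orders 6 to 12 that pass the Painlevé test form six families. In this range the leading part is always one-dimensional, terms of opposite parity never occur, and at most three independent variables are essential. From order 8 on, at most two are. Order 6 is the sharp threshold for the first statement, since [3] contains fifth-order equations with two-dimensional leading parts.

The candidates of orders 8 and 10 in [3] are integrable for every value of their parameters. They have Lax pairs, Hirota functions entire in $x$, and solutions with any number of solitons.

The bound $N\le12$ enters only through the one-dimensional list of [2]. We have not treated degenerate leading parts, or the general equation of order 5.
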